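\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[unicode,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Kcal}{\mathcal K}

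\title[Self-repulsion without control of the distortion]
{Vanishing nonlocal self-repulsion in nonlinear elasticity without control of the distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a vanishing multiple of a Sobolev--Slobodecki\u\i\ seminorm of the inverse deformation, added to a polyconvex elastic energy, yields the Ciarlet--Ne\v cas condition in the $\Gamma$-limit, even if deformations of finite energy need not be open, discrete or continuous. For the density $\abs F^p+(\det F)^{-r}$ in dimension $d$, this extends a theorem of Kr\"omer and Reiter from $\frac dp+\frac1r<\frac1{d-1}$ to all $p\ge d$ and $r>0$. If the self-repulsion acts only in a thin layer along a connected boundary, the same limit is obtained if and only if $\frac dp+\frac1r\le1$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

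In the variational theory of hyperelastic solids \cite{Ba77}, interpenetration of matter is commonly excluded by the Ciarlet--Ne\v cas condition \cite{CN87}, see \eqref{eq:CN} below. Since this constraint is difficult to impose in computations, one would like to trade it for a nonlocal term in the energy. Penalty terms of this kind are studied in \cite{MR16,KV19,KV23}.

Kr\"omer and Reiter \cite{KR} proposed a self-repulsive term which formally is a fractional Sobolev seminorm of the inverse deformation. For the density
\begin{equation}\label{eq:model}
 W_{p,r}(F)=\abs F^p+(\det F)^{-r}\quad\text{if }\det F>0,
 \qquad W_{p,r}(F)=+\infty\quad\text{otherwise},
\end{equation}
in dimension $d$, they proved $\Gamma$-convergence to the constrained energy as the coefficient of this term tends to zero \cite[Theorems 3.3 and 3.8]{KR}. The repulsion may act in the whole body or only near its boundary. Their hypothesis on $p$ and $r$ amounts to
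\begin{equation}\label{eq:KR}
 \frac dp+\frac1r<\frac1{d-1},
\end{equation}
that is, $p>6$ and $r>2p/(p-6)$ if $d=3$. By a theorem of Villamor and Manfredi \cite{VM98}, it makes deformations of finite energy open and discrete, and this enters both the lower and the upper bound. As noted in \cite{KR}, many well-posed elastic energies are left out. We are not aware of any later work that weakens \eqref{eq:KR} in these theorems.

In this article, we show that \eqref{eq:KR} can be dropped altogether for self-repulsion in the bulk (Theorem~\ref{thm:bulk}). The result covers $W_{p,r}$ for all $p\ge d$ and $r>0$. It also covers polyconvex densities with the weaker growth allowed in the existence theory of M\"uller, Qi and Yan \cite{MQY94}, which for $d=3$ means $\nabla y\in L^2$ and $\cof\nabla y\in L^{3/2}$. For mildly singular kernels, we obtain an error estimate as well, and Dirichlet conditions can be imposed (Theorem~\ref{thm:rate}).

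For self-repulsion in a thin boundary layer, the exponents do matter, and we determine the exact threshold. For $W_{p,r}$, the result of \cite{KR} remains true if
\begin{equation}\label{eq:threshold}
 \frac dp+\frac1r\le1
\end{equation}
(Theorem~\ref{thm:layer}), and otherwise it fails on every Lipschitz domain (Theorem~\ref{thm:sharp}). If $d=3$, condition \eqref{eq:threshold} reads $p>3$ and $r\ge p/(p-3)$.

Our proofs replace the inverse deformation by push-forwards of test functions, which are Sobolev functions on all of $\R^d$. This device is classical for quasiregular maps \cite[Chapter 14]{HKM93}, and the underlying computation is the one behind the regularity results for inverses in \cite{Sv88,HM15,BHM17}. Known theorems that infer global invertibility from the boundary \cite{Ba81,Kr20,HMO21,MM25} rely on the degree, and assume that the boundary values come from an invertible map or are uniform limits of injective maps. We only have injectivity almost everywhere in a layer, and argue with a chain rule instead. For $d=2$, the equality case in \eqref{eq:threshold} could also be reached by combining \cite{KR} with \cite{IS93}. For $d\ge3$, however, \eqref{eq:threshold} admits maps that are not discrete.

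The counterexamples let material pass through itself along pinched cross-sections. This mechanism appears in \cite{Pa08}, \cite[Remark 3.10]{KR} and \cite{AKM24}. The planar construction of \cite{AKM24} leads to the condition $\frac2p+\frac1r>1$. To reach $\frac dp+\frac1r>1$, we wrinkle the pinched set on all scales, in the spirit of Nash's spirals \cite{Na54} and the snowballs of David and Toro \cite{DT99}.

Two questions are not settled here. Our condition on the parameters of the repulsive term is optimal for its local finiteness (Proposition~\ref{prop:optimal}), and it cannot be omitted (Theorem~\ref{thm:sharp}), but we do not know whether it is optimal for $\Gamma$-convergence. For the pure surface term of \cite{KR}, we only have a negative result (Remark~\ref{rem:surface}).

\subsection*{General assumptions}

Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain. We fix real numbers
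\[
 q\ge1,\qquad 0\le s<1,\qquad p>1\text{ with }p\ge d-1,\qquad m\ge\frac d{d-1},\qquad r>0 .
\]
The elastic energy of $y\in W^{1,p}(\Omega;\R^d)$ is $\Ecal(y)=\int_\Omega W(\nabla y)\dd x$. We assume that $W:\R^{d\times d}\to[0,\infty]$ has the following properties, with constants $c,C>0$.
\begin{enumerate}
\item[(W1)] $W(F)$ is a nonnegative, convex and lower semicontinuous function of the minors of $F$. It is finite and continuous on $\{\det F>0\}$, and $+\infty$ elsewhere.
\item[(W2)] $W(F)\ge c\big(\abs F^p+\abs{\cof F}^m+(\det F)^{-r}\big)-C$ if $\det F>0$.
\item[(W3)] $W(FA)\le C(1+W(F))$ if $\det F>0$ and $\abs{A-I}\le c$.
\end{enumerate}
Condition (W3) is familiar from the study of inner variations \cite{Ba02}. For $p\ge d$, the density $W_{p,r}$ is admissible with $m=p/(d-1)$, and we always use this value of $m$ for it. Adding $\abs{\cof F}^m$ to $W_{p,r}$ gives examples for all other exponents. We set
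\begin{equation}\label{eq:sigma}
 \sigma:=\frac{m(r+1)}{m+r}=\frac{1+\frac1r}{\frac1m+\frac1r}>1 .
\end{equation}
For $W_{p,r}$, this is the exponent $\sigma$ of \cite{KR}, and \eqref{eq:KR} is equivalent to $\sigma>d$.

We write $J_y=\det\nabla y$. Every map of finite energy belongs to
\[
 \Acal:=\big\{y\in W^{1,p}(\Omega;\R^d)\ \big|\ \cof\nabla y\in L^m,\ J_y>0\text{ a.e.},\ J_y^{-r}\in L^1\big\}.
\]
For $y\in\Acal$, we have $J_y\le\abs{\cof\nabla y}^{d/(d-1)}\in L^1(\Omega)$.

As $y$ may be discontinuous, images of sets need some care. Every Sobolev map $y$ admits a set $\Omega_y\subset\Omega$ of full measure which is a countable union of Borel sets on which $y$ is Lipschitz \cite{Ha93}. With $y[A]:=y(A\cap\Omega_y)$, the \emph{Ciarlet--Ne\v cas condition} is
\begin{equation}\label{eq:CN}\tag{CN}
 \int_\Omega J_y\dd x=\abs{y[\Omega]} .
\end{equation}
It does not depend on the choice of $\Omega_y$. If $p>d$, the continuous representative of $y$ has Lusin's property (N), so $y[\Omega]$ can be replaced by $y(\Omega)$.

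For $U\subset\Omega$ open and $y\in\Acal$, the self-repulsive term of \cite{KR} is
\[
 \Dcal_U(y)=\iint_{U\times U}\frac{\abs{x-\tilde x}^q}{\abs{y(x)-y(\tilde x)}^{d+sq}}\,J_y(x)J_y(\tilde x)\dd x\dd\tilde x .
\]
For $\eps>0$, we compare the following functionals on $W^{1,p}(\Omega;\R^d)$:
\begin{align*}
 E_{\eps,U}(y)&=\begin{cases}\Ecal(y)+\eps\Dcal_U(y)&\text{if }y\in\Acal,\\+\infty&\text{otherwise,}\end{cases}\\
 E_0(y)&=\begin{cases}\Ecal(y)&\text{if $y\in\Acal$ and \eqref{eq:CN} holds},\\+\infty&\text{otherwise.}\end{cases}
\end{align*}
Finally, $\Omega^{(\delta)}:=\{x\in\Omega\mid\dist(x,\partial\Omega)<\delta\}$.

\section{Preliminary results}\label{sec:pre}

The \emph{push-forward} of a function $\varphi$ on $\Omega$ and the \emph{multiplicity} of $y$ on a set $A\subset\Omega$ are defined by
\[
 (y_\#\varphi)(z):=\sum_{x\in\Omega_y,\ y(x)=z}\varphi(x),\qquad N_y(z,A):=(y_\#\chi_A)(z),\qquad z\in\R^d .
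\]
We use the area formula in the following form.

\begin{lemma}[{cf.~\cite{Ha93}}]\label{lem:area}
Let $y\in\Acal$, and let $\varphi$ be measurable with $\varphi\ge0$ or $\varphi J_y\in L^1(\Omega)$. Then $y_\#\varphi$ is defined a.e.\ and measurable, and
$\int_{\R^d}y_\#\varphi\dd z=\int_\Omega\varphi J_y\dd x$.
\end{lemma}

In particular, $y[A]$ is a null set if $A$ is. Since $J_y>0$ a.e., preimages of null sets are null sets, too. We call $y$ \emph{a.e.\ injective on $A$} if $N_y(\cdot,A)\le1$ a.e. In that case, almost every $x\in A$ is the only point of $A\cap\Omega_y$ with image $y(x)$, and $\int_Af(y)J_y\dd x=\int_{y[A]}f\dd z$ for measurable $f\ge0$. Condition \eqref{eq:CN} says precisely that $y$ is a.e.\ injective on $\Omega$.

\begin{lemma}[M\"uller, Qi and Yan \cite{MQY94}]\label{lem:MQY}
\leavevmode
\begin{enumerate}
\item[(i)] For $y\in\Acal$, $\varphi\in C_c^\infty(\Omega)$ and $g\in C_c^1(\R^d;\R^d)$,
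\[
 \int_\Omega\varphi\,(\Div g)(y)\,J_y\dd x=-\int_\Omega g(y)\cdot(\cof\nabla y)\nabla\varphi\dd x .
\]
\item[(ii)] Let $y_k\in\Acal$ and $y_k\rightharpoonup y$ in $W^{1,p}$, with $\cof\nabla y_k$ bounded in $L^m$. Then $\cof\nabla y_k\rightharpoonup\cof\nabla y$ in $L^m$, and $J_{y_k}\rightharpoonup J_y$ in $L^1(K)$ for all compact $K\subset\Omega$.
\end{enumerate}
\end{lemma}

The next statement is standard. The weak form of \eqref{eq:CN} used in its proof goes back to \cite{GMS89}.

\begin{proposition}\label{prop:lsc}
$E_0$ is sequentially weakly lower semicontinuous on $W^{1,p}$.
\end{proposition}

\begin{proof}
Let $y_k\rightharpoonup y$. We may assume that $E_0(y_k)$ is bounded and convergent, and that $y_k\to y$ a.e. All minors of $\nabla y_k$ converge weakly in $L^1(K)$ for compact $K\subset\Omega$. This is classical for orders up to $d-2<p$, and it follows from Lemma~\ref{lem:MQY} for the others. By (W1), $\int_KW(\nabla y)\dd x\le\lim_k\Ecal(y_k)$. Exhausting $\Omega$ gives $\Ecal(y)\le\lim_k\Ecal(y_k)$, and so $y\in\Acal$.

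If $0\le f\in C_c(\R^d)$, then $f(y_k)$ is bounded and converges a.e. Hence
\[
 \int_Kf(y)J_y\dd x=\lim_k\int_Kf(y_k)J_{y_k}\dd x\le\int_{\R^d}f\dd z .
\]
It follows that $\int fN_y(\cdot,\Omega)\dd z\le\int f\dd z$ for all such $f$, which is \eqref{eq:CN}.
\end{proof}

The following lemma is our substitute for the regularity of the inverse.

\begin{lemma}[push-forward of test functions]\label{lem:push}
Let $y\in\Acal$, $\varphi\in C_c^\infty(\Omega)$ and $u:=y_\#\varphi$. Then $u\in W^{1,1}(\R^d)$ and
\begin{equation}\label{eq:pushL1}
 \norm{\nabla u}_{L^1}\le\int_\Omega\abs{\cof\nabla y}\abs{\nabla\varphi}\dd x .
\end{equation}
Suppose in addition that $y$ is a.e.\ injective on an open set $V\subset\Omega$, and that $\nabla\varphi=0$ outside $V$. Then $\nabla u\in L^\sigma(\R^d;\R^d)$, $\nabla u=0$ a.e.\ outside $y[V]$, and
\begin{equation}\label{eq:pushgrad}
 \nabla y(x)^\top\,\nabla u(y(x))=\nabla\varphi(x)\quad\text{for a.e. }x\in V .
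\end{equation}
\end{lemma}

\begin{proof}
Let $\xi:=(\nabla y)^{-\top}\nabla\varphi$, so that $\xi J_y=(\cof\nabla y)\nabla\varphi\in L^1$. By Lemmas~\ref{lem:area} and~\ref{lem:MQY}, $u$ and $y_\#\xi$ are integrable, and for $g\in C_c^1(\R^d;\R^d)$,
\[
 \int_{\R^d}u\Div g\dd z=\int_\Omega\varphi\,(\Div g)(y)J_y\dd x
 =-\int_\Omega g(y)\cdot\xi\,J_y\dd x=-\int_{\R^d}g\cdot y_\#\xi\dd z .
\]
Thus $\nabla u=y_\#\xi$, which gives \eqref{eq:pushL1}. Under the additional assumptions, the sum defining $y_\#\xi$ vanishes outside $y[V]$, and at $y(x)$ it reduces to $\xi(x)$ for a.e.\ $x\in V$. This proves \eqref{eq:pushgrad} and
\[
 \int_{\R^d}\abs{\nabla u}^\sigma\dd z=\int_V\abs\xi^\sigma J_y\dd x
 \le\norm{\nabla\varphi}_{L^\infty}^\sigma\int_\Omega\abs{\cof\nabla y}^\sigma J_y^{-(\sigma-1)}\dd x .
\]
The last integral is finite by H\"older's inequality, because $\frac\sigma m+\frac{\sigma-1}r=1$.
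\end{proof}

As in \cite{KR}, recovery sequences will be obtained by shrinking the domain. By \cite[Lemmas 2.6 and 2.7]{KR}, there are smooth diffeomorphisms $\Psi_j:\overline\Omega\to\Psi_j(\overline\Omega)\subset\Omega$ with $\Psi_j\to\id$ in $C^1(\overline\Omega)$, and $f\circ\Psi_j\to f$ in $L^1(\Omega)$ or in $W^{1,p}(\Omega)$ whenever $f$ belongs to the respective space.

\begin{lemma}[shrinking]\label{lem:shrink}
Let $\Ecal(y)<\infty$ and $y_j:=y\circ\Psi_j$. Then $y_j\to y$ in $W^{1,p}$ and $\Ecal(y_j)\to\Ecal(y)$. For large $j$ and all open $U\subset\Omega$, we have $\Dcal_U(y_j)\le2^q\,\Dcal_{\Psi_j(U)}(y)$.
\end{lemma}

\begin{proof}
The first assertion was just recalled. By (W1), it implies that $W(\nabla y_j)\to W(\nabla y)$ in measure. Since $\nabla y_j=(\nabla y\circ\Psi_j)\nabla\Psi_j$, (W3) gives $W(\nabla y_j)\le C(1+W(\nabla y)\circ\Psi_j)$ for large $j$. The right-hand side converges in $L^1$, so $\Ecal(y_j)\to\Ecal(y)$ by Vitali's theorem.

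As $\Omega$ is a Lipschitz domain, the Lipschitz constant of $\Psi_j-\id$ tends to zero. Thus $\abs{x-\tilde x}\le2\abs{\Psi_j(x)-\Psi_j(\tilde x)}$ for large $j$, and a change of variables gives the last assertion.
\end{proof}

\section{The limit of vanishing self-repulsion}\label{sec:main}

We say that functionals $F_k$ \emph{$\Gamma$-converge} to $E_0$ if, for each $y\in W^{1,p}(\Omega;\R^d)$,
\begin{itemize}
\item[(i)] $\liminf_kF_k(y_k)\ge E_0(y)$ whenever $y_k\rightharpoonup y$ in $W^{1,p}$, and
\item[(ii)] $\limsup_kF_k(y_k)\le E_0(y)$ for some \emph{recovery sequence} $y_k\rightharpoonup y$ in $W^{1,p}$.
\end{itemize}
All our recovery sequences converge strongly. Below, $(\eps_k)$ is an arbitrary sequence of positive numbers tending to zero. The condition on the repulsive term is
\begin{equation}\label{eq:sq}
 sq\le\sigma\quad\text{if }\sigma\le d,\qquad\qquad s-\frac dq\le1-\frac d\sigma\quad\text{if }\sigma>d .
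\end{equation}
For $\sigma>d$, this is the condition of \cite[Theorem 3.3]{KR}. It is always satisfied if $sq\le1$.

\subsection{Self-repulsion in the bulk}\label{ssec:bulk}

\begin{theorem}\label{thm:bulk}
Suppose that \textup{(W1)--(W3)} and \eqref{eq:sq} hold. Then $E_{\eps_k,\Omega}$ $\Gamma$-converges to $E_0$. In particular, this applies to $W=W_{p,r}$ for all $p\ge d$ and $r>0$.
\end{theorem}

The proof rests on two propositions, which we state in local form for later use.

\begin{proposition}[finite repulsion implies a.e.\ injectivity]\label{prop:inj}
Let $y\in\Acal$, and let $U\subset\Omega$ be open. If $\Dcal_U(y)<\infty$, then $y$ is a.e.\ injective on $U$.
\end{proposition}

\begin{proof}
The set $\{N_y(\cdot,U)\ge2\}$ is covered by the countably many sets $y[B]\cap y[\tilde B]$, where $B,\tilde B\subset U$ are balls with rational centers and radii and $\dist(B,\tilde B)>0$. Suppose that one of these sets, say $A$, has positive measure. By Lemma~\ref{lem:area}, $\abs A<\infty$ and
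\[
 \frac{\Dcal_U(y)}{\dist(B,\tilde B)^q}\ge\iint_{A\times A}\frac{\dd z\dd\tilde z}{\abs{z-\tilde z}^{d+sq}}
 =\int_{\R^d}\frac{\abs{A\cap(A+h)}}{\abs h^{d+sq}}\dd h .
\]
Since $\abs{A\cap(A+h)}\to\abs A>0$ as $h\to0$, the last integral diverges, a contradiction.
\end{proof}

\begin{proposition}[local finiteness]\label{prop:finite}
Suppose that \eqref{eq:sq} holds, and let $y\in\Acal$ be a.e.\ injective on an open set $V\subset\Omega$. Then $\Dcal_U(y)<\infty$ for all open $U\subset\subset V$.
\end{proposition}

\begin{proof}
Choose $\varphi\in C_c^\infty(V;\R^d)$ with $\varphi(x)=x$ on $U$, and let $u:=y_\#\varphi$. By a.e.\ injectivity, $u$ is bounded and $u(y(x))=x$ for a.e.\ $x\in U$. Lemma~\ref{lem:push} gives $u\in W^{1,\sigma}(\R^d;\R^d)$. The set $A:=y[U]$ has finite measure, and
\[
 \Dcal_U(y)=\iint_{A\times A}\frac{\abs{u(z)-u(\tilde z)}^q}{\abs{z-\tilde z}^{d+sq}}\dd z\dd\tilde z .
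\]
What remains is a known embedding of Sobolev or Gagliardo--Nirenberg type (cf.~\cite{BM01}). We include a proof that covers all endpoints.

Let $\beta:=\max\{0,1-d/\sigma\}$ and $g:=1+\mathcal M\abs{\nabla u}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. As $\sigma>1$, we have $g\in L^\sigma(A)$. For $z,\tilde z$ outside a null set,
\[
 \abs{u(z)-u(\tilde z)}\le C\min\big\{\abs{z-\tilde z}^\beta,\ \abs{z-\tilde z}\max\{g(z),g(\tilde z)\}\big\}.
\]
The first bound is boundedness of $u$ or Morrey's inequality, and the second is the pointwise inequality for Sobolev functions \cite{Ha96}.

Condition \eqref{eq:sq} says that $(s-\beta)q\le(1-\beta)\sigma$. So there is $t\in(\beta,1)$ with $t\ge s$ and $(t-\beta)q\le(1-\beta)\sigma$. By symmetry, it suffices to integrate over pairs with $g(\tilde z)\le g(z)$. Using $\rho^{-d-sq}\le1+\rho^{-d-tq}$ and polar coordinates around $z$, we find
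\begin{align*}
 \Dcal_U(y)&\le C\abs A^2+C\int_A\int_0^\infty\min\{\rho^\beta,\rho g(z)\}^q\,\rho^{-1-tq}\dd\rho\dd z\\
 &\le C\abs A^2+C\int_Ag(z)^{\frac{(t-\beta)q}{1-\beta}}\dd z<\infty .
\end{align*}
In the second step, the inner integral was split at $\rho=g(z)^{-1/(1-\beta)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
\emph{Lower bound:} Proposition~\ref{prop:inj} shows that $E_{\eps,\Omega}\ge E_0$ for every $\eps>0$. Now apply Proposition~\ref{prop:lsc}.

\emph{Upper bound:} We may assume that $E_0(y)<\infty$. Let $y_j:=y\circ\Psi_j$. Since $\Psi_j(\Omega)\subset\subset\Omega$, Lemma~\ref{lem:shrink} and Proposition~\ref{prop:finite} give $\Dcal_\Omega(y_j)<\infty$ for large $j$. Let $j(k)\to\infty$ so slowly that $\eps_k\Dcal_\Omega(y_{j(k)})\to0$. By Lemma~\ref{lem:shrink}, $y_{j(k)}\to y$ and $E_{\eps_k,\Omega}(y_{j(k)})\to\Ecal(y)=E_0(y)$.
\end{proof}

Shrinking the domain is incompatible with Dirichlet conditions, a difficulty pointed out in \cite[Section 3.4]{KR}. For small $sq$ it can be avoided, because self-contact on the boundary then has finite cost.

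\begin{theorem}\label{thm:rate}
Suppose that \textup{(W1)} and \textup{(W2)} hold, and that
\[
 sq<\theta:=\frac{\mu-d}{\mu-1},\qquad\text{where }\mu:=(d-1)m
\]
\textup(so $\mu=p$ for $W_{p,r}$\textup). Then there is a constant $C$, independent of $y$ and $\eps$, with
\begin{equation}\label{eq:global}
 \Dcal_\Omega(y)\le C\norm{\cof\nabla y}_{L^m}^{(d-sq)/(d-1)}\quad\text{for all $y\in\Acal$ satisfying \eqref{eq:CN}}
\end{equation}
and $E_0\le E_{\eps,\Omega}\le E_0+C\eps(1+E_0)$. Consequently, $E_{\eps_k,\Omega}$ $\Gamma$-converges to $E_0$ even if all functionals are set to $+\infty$ outside a sequentially weakly closed set $\Kcal\subset W^{1,p}(\Omega;\R^d)$. If $\inf_\Kcal E_0<\infty$, then
\[
 0\le\inf_\Kcal E_{\eps,\Omega}-\inf_\Kcal E_0\le C\eps\big(1+\inf_\Kcal E_0\big).
\]
\end{theorem}

\begin{proof}
Both sides of \eqref{eq:global} are positively homogeneous of degree $d-sq$ in $y$, so we may assume that $\norm{\cof\nabla y}_{L^m}=1$. Then $\abs{y[\Omega]}\le C$. For $0<\delta\le1$ we have $\abs{\Omega^{(\delta)}}\le C\delta$, and H\"older's inequality gives
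\[
 \int_{\Omega^{(\delta)}}J_y\dd x\le C\delta^{1-\frac d\mu},\qquad
 \int_{\Omega^{(\delta)}}\abs{\cof\nabla y}\dd x\le C\delta^{1-\frac{d-1}\mu}.
\]
Choose $\eta_\delta\in C_c^\infty(\Omega;[0,1])$ with $\eta_\delta=1$ near $\Omega\setminus\Omega^{(\delta)}$ and $\abs{\nabla\eta_\delta}\le C/\delta$. Set $v:=y_\#\id$ and $v_\delta:=y_\#(\eta_\delta\id)$. Lemma~\ref{lem:area} and \eqref{eq:pushL1} yield
\[
 \norm{v-v_\delta}_{L^1}\le C\delta^{1-\frac d\mu},\qquad\norm{\nabla v_\delta}_{L^1}\le C\delta^{-\frac{d-1}\mu}.
\]
For $0<\abs h\le1$, the choice $\delta=\abs h^{\mu/(\mu-1)}$ leads to
\[
 \norm{v(\cdot+h)-v}_{L^1}\le2\norm{v-v_\delta}_{L^1}+\abs h\norm{\nabla v_\delta}_{L^1}\le C\abs h^\theta .
\]
By \eqref{eq:CN}, $\abs v\le C$ and $v\circ y=\id$ a.e. Changing variables and using $q\ge1$, we get
\[
 \Dcal_\Omega(y)\le C\abs{y[\Omega]}^2+C\int_{\abs h\le1}\frac{\norm{v(\cdot+h)-v}_{L^1}}{\abs h^{d+sq}}\dd h\le C .
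\]
This proves \eqref{eq:global}. Since $0<\frac{d-sq}{d-1}\le m$, the bounds for $E_{\eps,\Omega}$ follow from (W2) and Proposition~\ref{prop:inj}. They imply the estimate for the infima and show that constant sequences are recovery sequences. The lower bound follows from Proposition~\ref{prop:lsc} and the closedness of $\Kcal$.
\end{proof}

\subsection{Self-repulsion in a boundary layer}\label{ssec:layer}

By a \emph{boundary layer} we mean an open set $U\subset\Omega$ that contains $\Omega^{(\delta)}$ for some $\delta>0$. We assume here that $\partial\Omega$ is connected. This follows from the hypothesis of \cite[Theorem 3.8]{KR} that $\R^d\setminus\partial\Omega$ has two components, see \cite[Section 2]{MM25}.

\begin{theorem}\label{thm:layer}
Let $\partial\Omega$ be connected. Suppose that \textup{(W1)--(W3)} and \eqref{eq:sq} hold, and that
\begin{equation}\label{eq:pmr}
 \frac1p+\frac1m+\frac1r\le1 .
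\end{equation}
Then $E_{\eps_k,U_k}$ $\Gamma$-converges to $E_0$ for every sequence $(U_k)$ of boundary layers.
\end{theorem}

For $W_{p,r}$, condition \eqref{eq:pmr} is \eqref{eq:threshold}. The layers may shrink to $\partial\Omega$ at any rate. The main step is an invertibility result that does not involve the repulsive term.

\begin{proposition}[a.e.\ injectivity in a layer implies \eqref{eq:CN}]\label{prop:layer}
Let $\partial\Omega$ be connected, and suppose that \eqref{eq:pmr} holds. If $y\in\Acal$ is a.e.\ injective on a boundary layer, then $y$ satisfies \eqref{eq:CN}.
\end{proposition}

\begin{proof}
Let $y$ be a.e.\ injective on $V:=\Omega^{(\delta)}$. We first note that $V$ is connected. Each point of $\partial\Omega$ has an open neighborhood whose intersection with $\Omega$ is a connected subset of $V$. This assigns a component of $V$ to each boundary point. The assignment is locally constant, hence constant. Moreover, each $x\in V$ is joined to a nearest boundary point by a half-open segment in $V$, so $x$ belongs to this component.

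Let $K:=\Omega\setminus V$, choose $\varphi\in C_c^\infty(\Omega;[0,1])$ with $\varphi=1$ near $K$, and set $u:=y_\#\varphi\ge0$. All parts of Lemma~\ref{lem:push} apply. Moreover,
\begin{equation}\label{eq:uy}
 u(y(x))=\varphi(x)+N_y(y(x),K)\quad\text{for a.e. }x\in V .
\end{equation}

We claim that $u\circ y-\varphi$ is constant a.e.\ in $V$. Let $u_k$ be standard mollifications of $u$, and let $w_k:=u_k\circ y-\varphi\in W^{1,p}(\Omega)$. By \eqref{eq:pushgrad},
\[
 \nabla w_k=(\nabla y)^\top\big[(\nabla u_k-\nabla u)\circ y\big]\quad\text{a.e.\ in }V .
\]
By \eqref{eq:sigma} and \eqref{eq:pmr}, we have $\frac1p+\frac1{r\sigma}+\frac1\sigma=\frac1p+\frac1m+\frac1r\le1$. H\"older's inequality and a change of variables on $V$ therefore give
\begin{align*}
 \int_V\abs{\nabla w_k}\dd x
 &\le\int_V\abs{\nabla y}\cdot J_y^{-1/\sigma}\cdot\abs{(\nabla u_k-\nabla u)\circ y}\,J_y^{1/\sigma}\dd x\\
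 &\le C\norm{\nabla y}_{L^p}\,\norm{J_y^{-r}}_{L^1}^{1/(r\sigma)}\,\norm{\nabla u_k-\nabla u}_{L^\sigma(\R^d)}\longrightarrow0 .
\end{align*}
Since preimages of null sets are null sets, $w_k$ converges a.e.\ to the finite function $u\circ y-\varphi$. By Poincar\'e's inequality, this limit is constant a.e.\ on each ball in $V$. As $V$ is connected, the claim follows.

Call the constant $n_0$. By \eqref{eq:uy}, we have $N_y(\cdot,K)=n_0\ge0$ and $n_0\le u\le n_0+1$ a.e.\ in $y[V]$. Outside $y[V]$, $\nabla u$ vanishes a.e. Hence the functions $\min\{u,n_0\}$ and $\max\{u-n_0-1,0\}$ have zero gradient. They belong to $W^{1,1}(\R^d)$, so both vanish. Because $\abs{y[V]}>0$, the first gives $n_0=0$, and then the second gives $u\le1$.

Thus $N_y(\cdot,\Omega)=N_y(\cdot,V)\le1$ a.e.\ in $y[V]$, and $N_y(\cdot,\Omega)=N_y(\cdot,K)\le u\le1$ a.e.\ outside $y[V]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
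\emph{Lower bound:} By Propositions~\ref{prop:inj} and~\ref{prop:layer}, $E_{\eps_k,U_k}\ge E_0$, and Proposition~\ref{prop:lsc} applies.

\emph{Upper bound:} Since $E_{\eps_k,U_k}\le E_{\eps_k,\Omega}$, we can use the recovery sequence from Theorem~\ref{thm:bulk}.
\end{proof}

The same two inequalities extend Theorem~\ref{thm:rate} to $E_{\eps,U}$, uniformly in the boundary layer $U$, if $\partial\Omega$ is connected and \eqref{eq:pmr} holds.

\subsection{Optimality of the exponents}\label{ssec:sharp}

In this subsection, $W=W_{p,r}$ with $p\ge d$, and $\Omega$ is any bounded Lipschitz domain. We write $x=(x',x_d)\in\R^{d-1}\times\R$.

\begin{theorem}\label{thm:sharp}
Suppose that $\frac dp+\frac1r>1$.
\begin{enumerate}
\item[(i)] Let \eqref{eq:sq} hold. There is $\delta>0$ such that for every sequence of boundary layers $U_k\subset\Omega^{(\delta)}$, the functionals $E_{\eps_k,U_k}$ do not $\Gamma$-converge to $E_0$.
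\item[(ii)] If $(d+sq)(1-\frac dp)>2d(1+\frac1r)$, then $E_{\eps_k,\Omega}$ does not $\Gamma$-converge to $E_0$.
\end{enumerate}
\end{theorem}

The proof uses two deformations, both built from a homeomorphism that expands almost isotropically near a torus of codimension two. Let $n:=d-2$ and $\TT:=(\R/2\pi\ZZ)^n$, which is a single point if $d=2$. Points of $\TT\times\CC$ are denoted by $(w,\zeta)$.

\begin{lemma}[wrinkling]\label{lem:wrinkle}
Let $0<\gamma<\alpha<\frac1{d-1}$. There is a homeomorphism $G$ of $\TT\times\CC$ which is the identity for $\abs\zeta\ge1$, is smooth for $\zeta\ne0$, and satisfies
\[
 \abs{\nabla G}\le C\abs\zeta^{-\alpha},\qquad\det\nabla G\ge c\abs\zeta^{-d\gamma}\qquad\text{for }0<\abs\zeta\le1,
\]
with constants $c,C>0$.
\end{lemma}

\begin{proof}
We work on $\R^n\times\CC$, and call a map \emph{periodic} if it commutes with the translations by $2\pi\ZZ^n\times\{0\}$. Let $T(\rho):=\R^n\times\{\abs\zeta\le\rho\}$, and let $\norm\cdot$ denote the operator norm. We take an integer $\Lambda\ge2$, to be fixed in Step~3, and set $\ell:=3\Lambda$.

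\emph{Step 1: stretching one direction along a helix.}
The map $t+ih\mapsto(\Lambda+t)e^{ih}$ is a smooth, orientation preserving embedding of the closed unit disc into $\{\abs\zeta<\ell\}$. By the disc theorem \cite{Pa60}, it extends to a diffeomorphism $\psi$ of $\CC$ which is the identity for $\abs\zeta\ge\ell$. Choose a real function $\chi\in C_c^\infty(\{\abs\zeta<2\})$ with $\chi(\zeta)=\operatorname{Im}\zeta$ for $\abs\zeta\le1$. We define diffeomorphisms of $\R\times\CC$ by
\[
 \tau(w,\zeta):=(w,e^{iw}\zeta),\qquad A(w,\zeta):=(w-\chi(\zeta),\psi(\zeta)),\qquad S:=\tau\circ A\circ\tau^{-1}.
\]
The map $S$ commutes with $w\mapsto w+2\pi$ and is the identity for $\abs\zeta\ge\ell$. For $\abs\zeta\le1$, we write $t+ih=e^{-iw}\zeta$ and compute
\[
 S(w,\zeta)=\big(w-h,(\Lambda+t)e^{iw}\big),\qquad
 \partial_wS(w,\zeta)=\big(1+t,(h+i(\Lambda+t))e^{iw}\big).
\]
On this set, $\abs{\partial_wS}\le\Lambda+4\le3\Lambda$, the other two columns of $\nabla S$ are unit vectors, and $\det\nabla S=\Lambda+t\ge\Lambda/2$. Hence
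\begin{equation}\label{eq:helix}
 \nabla S=R\,\diag(\Lambda,1,1)\quad\text{with }\norm R\le4,\ \det R\ge\tfrac12,\qquad\text{for }\abs\zeta\le1 .
\end{equation}

\emph{Step 2: stretching all directions.}
For $j=1,\dots,n$, let $S_j$ act on $(w_j,\zeta)$ as $\ell^{-j}S(\ell^j\,\cdot\,)$ and leave the other coordinates fixed. This is a periodic diffeomorphism. It is the identity outside $T(\ell^{1-j})$ and hence maps this set onto itself. On $T(\ell^{-j})$, we have $\nabla S_j=R_jD_j$. Here $D_j$ multiplies $w_j$ by $\Lambda$, while $R_j$ acts only on $(w_j,\zeta)$ and obeys the bounds in \eqref{eq:helix}.

Let $S_0(w,\zeta):=(w,\psi_0(\zeta))$, where $\psi_0$ is a radial diffeomorphism with $\psi_0(\zeta)=\Lambda\zeta$ for $\abs\zeta\le\ell^{-n-1}$ and $\psi_0(\zeta)=\zeta$ for $\abs\zeta\ge1$. Then
\[
 \Phi:=S_1\circ\dots\circ S_n\circ S_0
\]
is a periodic diffeomorphism and equals the identity outside $T(1)$. If we start from a point of $T(\ell^{-n-1})=T(\ell^{1-d})$, each $S_j$ with $j\ge1$ is evaluated in $T(\ell^{-j})$. Since $D_j$ commutes with $R_l$ for $l\ne j$, we obtain
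\[
 \nabla\Phi=R_1D_1\cdots R_nD_n\nabla S_0=\Lambda R_1\cdots R_n\quad\text{on }T(\ell^{1-d}).
\]
Thus $\norm{\nabla\Phi}\le4^n\Lambda$ and $\det\nabla\Phi\ge2^{-n}\Lambda^d$ on this set.

\emph{Step 3: iteration.}
Let $M:=\lceil\Lambda^{2/(\alpha+\gamma)}\rceil$. Since $\gamma<\frac{\alpha+\gamma}2<\alpha<\frac1{d-1}$, we can fix $\Lambda$ so large that
\[
 M\ge\ell^{d-1},\qquad4^n\Lambda\le M^\alpha,\qquad2^{-n}\Lambda^d\ge M^{d\gamma}.
\]
For $k\ge0$, set $T_k:=T(M^{-k})$, $\Phi_k:=M^{-k}\Phi(M^k\,\cdot\,)$ and $G_k:=\Phi_0\circ\dots\circ\Phi_{k-1}$, with $G_0=\id$. The periodic diffeomorphism $\Phi_k$ is the identity outside $T_k$ and maps $T_k$ onto itself. On $T_{k+1}$, it satisfies $\norm{\nabla\Phi_k}\le M^\alpha$ and $\det\nabla\Phi_k\ge M^{d\gamma}$. By induction,
\begin{equation}\label{eq:Gk}
 \norm{\nabla G_k}\le M^{\alpha k},\qquad\det\nabla G_k\ge M^{d\gamma k}\qquad\text{on }T_k .
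\end{equation}
As $T_k$ is convex and $\abs{\Phi_k-\id}\le CM^{-k}$, it follows that $\abs{G_{k+1}-G_k}\le CM^{(\alpha-1)k}$. So $G_k$ converges uniformly to a continuous periodic map $G$, and $G-\id$ is bounded.

Outside $T_{k+1}$, we have $G=G_k\circ\Phi_k$. Moreover, $\norm{\nabla\Phi_k}\le C$ and $\det\nabla\Phi_k\ge c>0$ everywhere, uniformly in $k$. Together with \eqref{eq:Gk}, this gives the asserted estimates on each $T_k\setminus T_{k+1}$.

To see that $G$ is injective, note that $G=G_k\circ H_k$, where $H_k:=M^{-k}G(M^k\,\cdot\,)$ tends uniformly to the identity. Two distinct points have distinct images under $H_k$ for large $k$, and $G_k$ is injective. Being periodic, $G$ induces a continuous injection of $\TT\times\CC$. On the compact set $\TT\times\{\abs\zeta\le1\}$, it is a uniform limit of maps of this set onto itself, hence onto. Therefore it is a homeomorphism.
\end{proof}

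\begin{proposition}\label{prop:examples}
Suppose that $\frac dp+\frac1r>1$. There are $y^{(1)},y^{(2)}\in\Acal\cap C(\overline\Omega;\R^d)$ with the following properties.
\begin{enumerate}
\item[(i)] $y^{(1)}$ is a.e.\ injective on a boundary layer, but violates \eqref{eq:CN}.
\item[(ii)] $y^{(2)}$ satisfies \eqref{eq:CN}, but is not a uniform limit of continuous injective maps $\Omega\to\R^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the open unit ball of $\R^{d-1}$, and set
\[
 Z:=B\times(-3,3),\qquad Z_1:=Z\cap\{\abs{x_d}>1\},\qquad Z_2:=Z\cap\{1<\abs{x_d}<\tfrac32\}.
\]

\emph{Step 1: pinching.}
Choose a smooth function $f:\R^{d-1}\to[-1,1]$ which equals $1$ outside a compact subset of $B$ and has $0$ as a regular value, such that $\{f=0\}$ is diffeomorphic to $\TT$ if $d\ge3$ and consists of two points if $d=2$. This is possible because the $n$-torus embeds into $\R^{n+1}$, by repeated rotation of a circle.

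Define $P(x):=(x',\phi(x',x_d))$ on $\overline{Z_1}$, where $\phi$ is odd in $x_d$,
\[
 \phi(x',x_d)=f(x')+(x_d-1)\abs{f(x')}\ \text{ for }1\le x_d\le\tfrac32,\qquad
 \phi(x',x_d)=x_d\ \text{ for }x_d\ge2,
\]
and $\phi$ is affine in $x_d$ on $[\frac32,2]$. The map $P$ is Lipschitz, sends $Z_1$ into $Z$, and is the identity outside a compact subset of $Z$. Almost everywhere, $J_P=\abs f$ in $Z_2$ and $J_P\ge1$ in $Z_1\setminus Z_2$.

On $Z_2$, the function $\phi$ has the sign of $x_df(x')$, and $\abs\phi\le\frac32\abs f$. Hence $P$ is injective on $Z_2\cap\{f\ne0\}$. On the other hand, the two components of $Z_1$ are mapped onto $Z\cap\{z_d>f(z')\}$ and $Z\cap\{z_d<-f(z')\}$, up to null sets. So the nonempty open set $\{\abs{z_d}<-f(z')\}$ is covered twice.

\emph{Step 2: making the energy finite.}
By assumption, we can choose
\[
 \max\Big\{0,\frac1d\Big(1-\frac1r\Big)\Big\}<\gamma<\alpha<\frac1p .
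\]
The set $\Sigma:=\{f=0\}\times\{0\}$ has trivial normal bundle. Its components thus have disjoint tubular neighborhoods in $Z$, each diffeomorphic to $\TT\times\{\abs\zeta<2\}$ with $\Sigma$ corresponding to $\zeta=0$. We transplant the map of Lemma~\ref{lem:wrinkle} to these neighborhoods and extend it by the identity. This gives a homeomorphism $\hat G$ of $Z$ which is smooth off $\Sigma$, is the identity outside a compact subset of $Z$, and satisfies
\[
 \abs{\nabla\hat G}\le C\dist(\cdot,\Sigma)^{-\alpha},\qquad\det\nabla\hat G\ge c\dist(\cdot,\Sigma)^{-d\gamma}.
\]

Let $Y:=\hat G\circ P$. On $Z$, $\dist(z,\Sigma)$ is comparable to $\abs{f(z')}+\abs{z_d}$. Hence $\dist(P,\Sigma)\ge c\abs f$ on $Z_1$, and $\dist(P,\Sigma)\le C\abs f$ on $Z_2$. Therefore, almost everywhere,
\[
 \abs{\nabla Y}\le C\abs f^{-\alpha}\text{ in }Z_1,\qquad
 J_Y\ge c\abs f^{1-d\gamma}\text{ in }Z_2,\qquad J_Y\ge c\text{ in }Z_1\setminus Z_2 .
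\]
Now $\abs f^{-\lambda}\in L^1(B)$ for all $\lambda<1$, while $\alpha p<1$ and $r(1-d\gamma)<1$. Thus $\abs{\nabla Y}^p+J_Y^{-r}\in L^1(Z_1)$. The map $Y$ is continuous, and locally bi-Lipschitz off the hypersurface $\{f(x')=0\}$. Almost every line parallel to a coordinate axis meets this hypersurface in finitely many points. So $Y$ is absolutely continuous on almost all such lines, and $Y\in W^{1,p}(Z_1;\R^d)$.

\emph{Step 3: transfer to $\Omega$.}
For $i=1,2$, there is a bi-Lipschitz embedding $\Theta_i:\overline Z\to\R^d$ with a.e.\ positive Jacobian such that $\Theta_i^{-1}(\Omega)=\overline B\times I_i$, where
\[
 I_1:=\{1<\abs t\le3\},\qquad I_2:=\{1<\abs t<\tfrac32\}.
\]
Indeed, after a rotation and a Lipschitz shear, $\Omega$ coincides with a half-space near a boundary point. There we take a smooth embedded arc, parametrized by $[-3,3]$, which lies in the half-space exactly for parameters in $I_i$ and meets the bounding hyperplane only where it crosses it along perpendicular segments. A thin tube around this arc defines $\Theta_i$.

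Let $y^{(i)}:=\Theta_i\circ Y\circ\Theta_i^{-1}$ on $\Theta_i(Z_i)=\Omega\cap\Theta_i(Z)$, and let $y^{(i)}$ be the identity on the rest of $\Omega$. Since $Y$ is the identity near $\partial Z$, Step~2 and the chain rule show that $y^{(i)}\in\Acal\cap C(\overline\Omega;\R^d)$. Since $Y$ takes values in $Z$, Step~1 shows that $y^{(i)}$ is a.e.\ injective on
\[
 \Theta_i(Z_2)\cup\big(\Omega\setminus\Theta_i(Z)\big).
\]
For $i=2$, this set is $\Omega$, so $y^{(2)}$ satisfies \eqref{eq:CN}. For $i=1$, it contains a boundary layer, because $\Theta_1(\overline Z\cap\{\abs{x_d}\ge\frac32\})$ is a compact subset of $\Omega$. By Step~1, $y^{(1)}$ covers an open set twice, by locally bi-Lipschitz branches. This proves (i).

\emph{Step 4: the crossing is stable.}
Fix $x_0'$ with $f(x_0')=0$, and set $e(\lambda):=x_0'+\lambda\nabla f(x_0')$. For a continuous map $Q$, consider
\[
 F_Q(\xi,\lambda):=Q\big(e(\lambda)+\xi,\tfrac54\big)-Q\big(e(\lambda),-\tfrac54\big),\qquad
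 (\xi,\lambda)\in[-\eta',\eta']^{d-1}\times[-\eta,\eta].
\]
With $f_1:=f+\frac14\abs f$, we have $F_P(\xi,\lambda)=\big(\xi,\,f_1(e(\lambda)+\xi)+f_1(e(\lambda))\big)$. Choose first $\eta>0$ and then $\eta'>0$ small. Then $F_Q$ involves only the values of $Q$ on a compact set $K\subset Z_2$, and for each $j$, the $j$-th component of $F_P$ has strictly opposite signs on the $j$-th pair of opposite faces of the box. If $Q$ is uniformly close to $P$ on $K$, the same holds for $F_Q$. By the Poincar\'e--Miranda theorem, $F_Q$ then has a zero, so $Q$ is not injective on $K$.

Now let continuous maps $y_k$ converge uniformly to $y^{(2)}$. For large $k$, the maps $\hat G^{-1}\circ\Theta_2^{-1}\circ y_k\circ\Theta_2$ are defined on $K$, and they converge uniformly to $P$ there. Hence $y_k$ is not injective for large $k$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
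(i) \emph{The lower bound fails.} Let $y:=y^{(1)}$ be a.e.\ injective on $\Omega^{(2\delta)}$, and set $y_j:=y\circ\Psi_j$. For large $j$, we have $\Psi_j(\Omega^{(\delta)})\subset\subset\Omega^{(2\delta)}$. Hence $\Dcal_{\Omega^{(\delta)}}(y_j)<\infty$, by Lemma~\ref{lem:shrink} and Proposition~\ref{prop:finite}. If $j(k)\to\infty$ slowly enough, then $y_{j(k)}\to y$ and $E_{\eps_k,U_k}(y_{j(k)})\to\Ecal(y)<\infty$. However, $E_0(y)=\infty$.

(ii) \emph{The upper bound fails.} The assumption forces $p>d$, so we may use continuous representatives. Let $y\in\Acal$ with $y(a)=y(b)$ for distinct $a,b\in\Omega$. By H\"older's inequality, $\int_AJ_y\dd x\ge\abs A^{1+1/r}\norm{J_y^{-r}}_{L^1}^{-1/r}$ for measurable $A\subset\Omega$. We integrate only over $B_\rho(a)\times B_\rho(b)$ and use Morrey's inequality to get
\[
 \Dcal_\Omega(y)\ge c\,\rho^{2d(1+\frac1r)-(d+sq)(1-\frac dp)}\longrightarrow\infty\quad\text{as }\rho\to0 .
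\]
So $E_{\eps,\Omega}$ is finite only at injective maps. Weak convergence in $W^{1,p}$ implies uniform convergence. By Proposition~\ref{prop:examples}, every sequence $y_k\rightharpoonup y^{(2)}$ therefore has $E_{\eps_k,\Omega}(y_k)=\infty$ for large $k$, although $E_0(y^{(2)})<\infty$.
\end{proof}

Finally, \eqref{eq:sq} is exactly the range in which Proposition~\ref{prop:finite} holds. Beyond it, recovery sequences cannot in general be obtained by shrinking the domain.

\begin{proposition}\label{prop:optimal}
Suppose that \eqref{eq:sq} fails, and let $0\in\Omega$. There is $y$ with $E_0(y)<\infty$ and $\Dcal_U(y)=\infty$ for every open $U$ with $0\in U\subset\Omega$.
\end{proposition}

\begin{proof}
\emph{Case $\sigma<d$.} Here $sq>\sigma$, and we adapt an example of Ball \cite{Ba81}. Choose $a<1$ slightly larger than $1-\frac1m$, and $b$ slightly smaller than $(d-1)(1-a+\frac1r)$. With $\kappa:=b/a$, the number $1+(d-1)/\kappa$ is then as close to $\sigma$ as we wish. So we can arrange that $\kappa>1$ and $\kappa(sq-1)\ge d-1$. The continuous map
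\[
 y(x):=\big(\abs{x'}^{a-1}x',\ \abs{x'}^bx_d\big)
\]
is injective on $\{x'\ne0\}$. In $\Omega$, it satisfies $\abs{\nabla y}\le C\abs{x'}^{a-1}$ and $J_y=a\abs{x'}^{b-(1-a)(d-1)}$. By our choice, both $p(1-a)$ and $r(b-(1-a)(d-1))$ are less than $d-1$. Hence $E_0(y)<\infty$.

For small $\eta>0$, $y(U)$ contains the cusp $\{0<\abs{z'}<\eta^a,\ \abs{z_d}<\eta\abs{z'}^\kappa\}$, on which $x_d=z_d/\abs{z'}^\kappa$. Let $\abs{z'}<\eta^a/2$ and $\frac\eta2\abs{z'}^\kappa<z_d<\eta\abs{z'}^\kappa$. The points $\tilde z$ of the cusp with $\tilde z_d<0$ and $\abs{\tilde z'-z'}<\frac12\abs{z'}^\kappa$ form a set of measure at least $c\abs{z'}^{\kappa d}$. They satisfy $\abs{z-\tilde z}\le C\abs{z'}^\kappa$ and $\abs{x_d-\tilde x_d}\ge\eta/2$. Therefore
\[
 \Dcal_U(y)\ge c\int_{\abs{z'}<\eta^a/2}\abs{z'}^{\kappa(1-sq)}\dd z'=\infty .
\]

\emph{Case $\sigma\ge d$.} Here $b:=s-d/q$ satisfies $0\le1-d/\sigma<b<1$. Set
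\[
 \kappa:=\frac{1-b}{\frac1m+\frac1r},\qquad a:=1+\frac\kappa p,\qquad\nu:=a(d-1)+b=d-\frac\kappa r .
\]
The map $v(z):=(\abs z^{a-1}z',\abs z^{b-1}z_d)$ is a homeomorphism of $\R^d$. For $z\ne0$, it is smooth with $J_v=\abs z^{\nu-d-2}(a\abs{z'}^2+bz_d^2)>0$. Let $y:=v^{-1}$, and let $A_\lambda:=\{\lambda/2<\abs z\le\lambda\}$ for $\lambda=2^{-k}$, $k\ge0$.

From $v(\lambda z)=\diag(\lambda^a,\dots,\lambda^a,\lambda^b)v(z)$, we see that $v(A_\lambda)$ has measure $C\lambda^\nu$, and that on this set
\[
 \abs{\nabla y}^p+J_y^{-r}\le C\big(\lambda^{p(1-a)}+\lambda^{-r(d-\nu)}\big)=2C\lambda^{-\kappa}.
\]
As $\nu-\kappa=d-(1-b)\sigma>0$, summation over $k$ gives $E_0(y)<\infty$. On the other hand, $v_d$ is nonconstant and homogeneous of degree $b$. For all small $\lambda$, the pairs in $A_\lambda\times A_\lambda$ thus contribute at least $c\lambda^{d+(b-s)q}=c$ to $\Dcal_U(y)$.
\end{proof}

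\subsection{Further remarks}\label{ssec:remarks}

\begin{remark}[Weak resistance to compression]
Suppose that the term $(\det F)^{-r}$ is deleted from (W2), and the corresponding condition from $\Acal$. This admits densities that blow up only logarithmically as $\det F\to0$. Theorem~\ref{thm:rate} and its proof are unaffected. Theorem~\ref{thm:bulk} remains true for $sq<1$. Indeed, in the proof of Proposition~\ref{prop:finite} we still have $u\in W^{1,1}\cap L^\infty$, so $\int\abs{u(z+h)-u(z)}^q\dd z\le C\abs h$, which suffices.
\end{remark}

\begin{remark}[Approximation by homeomorphisms]
Almi, Kr\"omer and Molchanova \cite{AKM24} ask for sharp conditions on $W$ under which all maps with $E_0(y)<\infty$ are limits of Sobolev homeomorphisms. For $W_{p,r}$ with $p>d$, Proposition~\ref{prop:examples}(ii) shows that \eqref{eq:threshold} is necessary in every dimension. We do not know whether it is sufficient for $d\ge3$.
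\end{remark}

\begin{remark}[Surface self-repulsion]\label{rem:surface}
The surface term of \cite[Theorem 3.12]{KR} is used there with $p>d$ and $sq\ge(d-1)\frac{p+d}{p-d}$. As shown in \cite[Section 3.3]{KR} by H\"older continuity alone, it is then finite only for maps that are injective on $\partial\Omega$. Step~4 in the proof of Proposition~\ref{prop:examples} also works with $\pm1$ in place of $\pm\frac54$ and $f$ in place of $f_1$. So no continuous map uniformly close to $y^{(2)}$ is injective on $\partial\Omega$, and that theorem does not extend to $\frac dp+\frac1r>1$. The range $\frac1{d-1}\le\frac dp+\frac1r\le1$ is not treated here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKM24} S.~Almi, S.~Kr\"omer and A.~Molchanova, \emph{A new example for the Lavrentiev phenomenon in nonlinear elasticity}, Z. Angew. Math. Phys. \textbf{75} (2024), Paper No.~2.

\bibitem{Ba77} J.~M. Ball, \emph{Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Ration. Mech. Anal. \textbf{63} (1977), 337--403.

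\bibitem{Ba81} J.~M. Ball, \emph{Global invertibility of Sobolev functions and the interpenetration of matter}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{88} (1981), 315--328.

\bibitem{Ba02} J.~M. Ball, \emph{Some open problems in elasticity}, in: Geometry, Mechanics, and Dynamics, Springer, New York, 2002, 3--59.

\bibitem{BHM17} M.~Barchiesi, D.~Henao and C.~Mora-Corral, \emph{Local invertibility in Sobolev spaces with applications to nematic elastomers and magnetoelasticity}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 743--816.

\bibitem{BM01} H.~Brezis and P.~Mironescu, \emph{Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces}, J. Evol. Equ. \textbf{1} (2001), 387--404.

\bibitem{CN87} P.~G. Ciarlet and J.~Ne\v cas, \emph{Injectivity and self-contact in nonlinear elasticity}, Arch. Ration. Mech. Anal. \textbf{97} (1987), 171--188.

\bibitem{DT99} G.~David and T.~Toro, \emph{Reifenberg flat metric spaces, snowballs, and embeddings}, Math. Ann. \textbf{315} (1999), 641--710.

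\bibitem{GMS89} M.~Giaquinta, G.~Modica and J.~Sou\v cek, \emph{Cartesian currents, weak diffeomorphisms and existence theorems in nonlinear elasticity}, Arch. Ration. Mech. Anal. \textbf{106} (1989), 97--159.

\bibitem{Ha93} P.~Haj\l asz, \emph{Change of variables formula under minimal assumptions}, Colloq. Math. \textbf{64} (1993), 93--101.

\bibitem{Ha96} P.~Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5} (1996), 403--415.

\bibitem{HKM93} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{HM15} D.~Henao and C.~Mora-Corral, \emph{Regularity of inverses of Sobolev deformations with finite surface energy}, J. Funct. Anal. \textbf{268} (2015), 2356--2378.

\bibitem{HMO21} D.~Henao, C.~Mora-Corral and M.~Oliva, \emph{Global invertibility of Sobolev maps}, Adv. Calc. Var. \textbf{14} (2021), 207--230.

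\bibitem{IS93} T.~Iwaniec and V.~\v Sver\'ak, \emph{On mappings with integrable dilatation}, Proc. Amer. Math. Soc. \textbf{118} (1993), 181--188.

\bibitem{Kr20} S.~Kr\"omer, \emph{Global invertibility for orientation-preserving Sobolev maps via invertibility on or near the boundary}, Arch. Ration. Mech. Anal. \textbf{238} (2020), 1113--1155.

\bibitem{KR} S.~Kr\"omer and Ph.~Reiter, \emph{Nonlinear elasticity with vanishing nonlocal self-repulsion}, Proc. Roy. Soc. Edinburgh Sect. A, doi:10.1017/prm.2023.101. Statement numbers refer to arXiv:2206.09594.

\bibitem{KV19} S.~Kr\"omer and J.~Valdman, \emph{Global injectivity in second-gradient nonlinear elasticity and its approximation with penalty terms}, Math. Mech. Solids \textbf{24} (2019), 3644--3673.

\bibitem{KV23} S.~Kr\"omer and J.~Valdman, \emph{Surface penalization of self-interpenetration in linear and nonlinear elasticity}, Appl. Math. Model. \textbf{122} (2023), 641--664.

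\bibitem{MR16} A.~Mielke and T.~Roub\'\i\v cek, \emph{Rate-independent elastoplasticity at finite strains and its numerical approximation}, Math. Models Methods Appl. Sci. \textbf{26} (2016), 2203--2236.

\bibitem{MM25} C.~Mora-Corral and D.~Mur-Callizo, \emph{Invertibility of Sobolev maps through approximate invertibility at the boundary and tangential polyconvexity}, arXiv:2503.01795 (2025).

\bibitem{MQY94} S.~M\"uller, T.~Qi and B.~S. Yan, \emph{On a new class of elastic deformations not allowing for cavitation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11} (1994), 217--243.

\bibitem{Na54} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{Pa60} R.~S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\bibitem{Pa08} O.~Pantz, \emph{The modeling of deformable bodies with frictionless (self-)contacts}, Arch. Ration. Mech. Anal. \textbf{188} (2008), 183--212.

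\bibitem{Sv88} V.~\v Sver\'ak, \emph{Regularity properties of deformations with finite energy}, Arch. Ration. Mech. Anal. \textbf{100} (1988), 105--127.

\bibitem{VM98} E.~Villamor and J.~J. Manfredi, \emph{An extension of Reshetnyak's theorem}, Indiana Univ. Math. J. \textbf{47} (1998), 1131--1145.

\end{thebibliography}

\end{document}
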